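\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\operatorname{round}}

\title{A $2^{O(n)}\sqrt{n!}$ Upper Bound on the Number of Median Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many optimal rankings can a tournament on $n$ vertices have? The published upper bounds for this question come from counting Hamiltonian paths, and they are all of the form $n!/2^{\Theta(n)}$.

We prove an upper bound of $(615\sqrt n)^n=2^{O(n)}\sqrt{n!}$. When the ranking must also respect a partial order, we determine the exponent exactly: the maximum is $(n!)^{1/2+o(1)}$. For elections with $n$ candidates and an odd number $k\ge\log n$ of voters, we show that the maximum number of Kemeny rankings is $\min\{k,n\}^{\Theta(n)}$.

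The proofs assign to each vertex an integer, its height, and show that the heights determine an optimal ranking. Revealing $O(n)$ random bits of the ranking predicts each height to within $O(\sqrt n)$ on average, and an entropy argument turns this into a count.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{tournament} is a directed graph with exactly one arc between any two vertices. Given a linear order of the vertices, an arc is \emph{backward} if it points from a later vertex to an earlier one. A \emph{median order}, also called a \emph{Slater order}, is an order with the fewest backward arcs. If the arcs have weights, a median order minimizes the total weight of the backward arcs. For example, the median orders of the directed triangle $a\to b\to c\to a$ are $abc$, $bca$ and $cab$.

\subsection{Research Background}

Slater~\cite{Sla61} proposed median orders as a way to rank objects from inconsistent pairwise comparisons. Kemeny's voting rule~\cite{Kem59} is the weighted version: the vertices are candidates, and the weight of an arc is its majority margin. The \emph{Kemeny rankings} of an election are the median orders of this weighted graph. Finding a median order is NP-hard~\cite{Alo06}, and so is finding a Kemeny ranking for three voters~\cite{Pet26}. In \emph{constrained ranking}, the order must also extend a given partial order~\cite{vZW09}. Median orders are also a standard tool for proving theorems about tournaments~\cite{HT00}.

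As the triangle shows, the optimum need not be unique. The question of how many optimal orders there can be has been studied by Charon, Hudry and Woirgard~\cite{CHW96,CH00}; see also the survey~\cite{CH10}.

\subsection{Maximum Number of Median Orders}

We consider three quantities.
\begin{itemize}
\item $M(n)$ is the maximum number of median orders of a tournament on $n$ vertices.
\item $M^*(n)$ is the maximum, over all tournaments and all partial orders $P$ on $n$ vertices, of the number of linear extensions of $P$ that have the fewest backward arcs among the linear extensions of $P$.
\item $K(n,k)$ is the maximum number of Kemeny rankings of an election in which each of $k$ voters strictly ranks $n$ candidates.
\end{itemize}

\paragraph{Asymptotic bounds.} Repeatedly substituting a directed triangle into itself gives about $3^{3n/4}$ median orders when $n$ is a power of three; see~\cite{CH00,CH10}. In the other direction, consecutive vertices of a median order are joined by a forward arc, so every median order is a Hamiltonian path. Alon's theorem~\cite{Alo90} therefore gives
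\[
M(n)=O\bigl(n^{3/2}\,n!/2^n\bigr).
\]
Friedgut and Kahn~\cite{FK05} lowered the polynomial factor; see~\cite{DW26} for recent work on such counts. This approach cannot go below $n!/2^{n-1}$, because some tournaments have that many Hamiltonian paths~\cite{Sze43}. We know of no published upper bound that avoids it.

\paragraph{Elections.} For even $k$, pairs of opposite voters make every margin zero, so $K(n,k)=n!$. For odd $k$ there are no ties, and the Hamiltonian path bound applies. Here too, the published bounds that we know of leave open everything between exponential growth and $n!/2^{\Theta(n)}$.

\subsection{Our Contributions}

All logarithms are natural unless a base is shown. Our main result replaces $n!$ by its square root, up to an exponential factor.

\begin{theorem}\label{thm:main}
For every $n\ge1$, we have $M(n)\le(615\sqrt n)^n$.
\end{theorem}

The proof only uses the fact that moving a single vertex does not improve the order. The bound therefore also holds for the \emph{local median orders} of Havet and Thomass\'e~\cite{HT00}, which are defined by this property.

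For constrained ranking, we prove that the exponent $1/2$ is the right one.

\begin{theorem}\label{thm:poset}
For every $n\ge3$,
\[
\sqrt{(n-1)!}\le M^*(n)\le\bigl(444\sqrt n\,\log^{3/2}n\bigr)^n .
\]
In particular, $M^*(n)=(n!)^{1/2+o(1)}$.
\end{theorem}

For elections, we determine the order of magnitude of $\log K(n,k)$ unless the number of voters is very small.

\begin{theorem}\label{thm:kemeny}
There are absolute constants $c,C>0$ such that, for all $n\ge3$ and all odd $k\ge3$,
\[
\min\{k,n\}^{cn}\le K(n,k)\le\min\{k\log n,\,n\}^{Cn}.
\]
In particular, $\log K(n,k)=\Theta(n\log\min\{k,n\})$ for odd $k\ge\log n$.
\end{theorem}

Two gaps remain. We do not prove a lower bound on $M(n)$ that matches Theorem~\ref{thm:main}; our matching construction uses precedence constraints. Also, for bounded $k$, the logarithms of the two bounds in Theorem~\ref{thm:kemeny} differ by a factor of order $\log\log n$.

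\subsection{Technical Overview}

\paragraph{Heights.} Fix an order and a vertex $v$. Read the order from left to right, stepping up at each in-neighbor of $v$ and down at each out-neighbor. We call this walk the \emph{potential} of $v$. Its value at the position of $v$ is the \emph{height} of $v$. In a median order, every vertex sits at a maximum of its potential. We deduce that distinct median orders have distinct height vectors (Lemma~\ref{lem:first}). It is therefore enough to count height vectors.

\paragraph{Random reveal (Sections~\ref{sec:first} and~\ref{sec:second}).} Choose a median order uniformly at random, and reveal the positions of a random sample of the vertices. The sample estimates each potential to within roughly $\sqrt n$. It may say little about where the maximum is attained, but it does estimate the value of the maximum, which is the height. Each height then has only about $\frac12\log n$ remaining entropy.

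Bounding entropy by revealing information at random goes back to Radhakrishnan~\cite{Rad97}; Palmer and P\'alv\"olgyi~\cite{PP22} used it to count stable matchings. Estimating the cost of placing a vertex from a random sample is familiar from approximation schemes for dense ordering problems~\cite{AFK02}.

\paragraph{Reading in both directions (Section~\ref{sec:poset}).} Under precedence constraints, a vertex maximizes its potential only on an interval that depends on the order. Suppose that the nearer end of this interval is at distance about $\ell$. A decoder that reads the order from that side spends $\frac12\log\ell$ on the vertex. A decoder that reads from the other side spends a further $\log(n/\ell)$. The average is $\frac12\log n$ for every $\ell$.

\paragraph{Elections (Section~\ref{sec:kemeny}).} With few voters, a potential is a short sum of two-dimensional range counts. A low-discrepancy sample estimates these much better than a random one. This is a standard technique in approximate range counting; see~\cite{WY12}.

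\section{Preliminaries}

\subsection{Locally Optimal Orders}

Throughout, $V$ is a set of $n$ vertices.

\begin{definition}[Weighted tournament]
A weighted tournament is an integer matrix $A=(A_{uv})_{u,v\in V}$ with $A_{uv}=-A_{vu}$ for all $u,v$, and $A_{uv}\ne0$ for $u\ne v$. If $A_{uv}>0$, there is an arc $u\to v$ of weight $A_{uv}$. An ordinary tournament is the case in which all weights equal $1$. The score of an order $\pi=(v_1,\dots,v_n)$ is
\[
f(\pi)=\sum_{i<j}A_{v_iv_j}.
\]
\end{definition}

The score is the total weight minus twice the backward weight. Thus, the median orders are the orders of maximum score.

\begin{definition}[Locally optimal order]
Let $P$ be a partial order on $V$. A linear extension $\pi$ of $P$ is locally optimal if no linear extension of $P$ obtained from $\pi$ by moving one vertex has a larger score. We write $\Omega$ for the set of locally optimal orders.
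\end{definition}

Every linear extension of maximum score lies in $\Omega$, and all our upper bounds are bounds on $|\Omega|$. We say that there are \emph{no constraints} if no two vertices are comparable in $P$.

\subsection{Potentials and Heights}

Let $\pi=(v_1,\dots,v_n)$ be a linear extension of $P$. We write $p_v$ for the position of $v$. Let $a_v$ be the position of the last $P$-predecessor of $v$, or $0$ if there is none. Let $b_v$ be the position of the first $P$-successor of $v$, or $n+1$ if there is none. Then $a_v<p_v<b_v$. We show the dependence on $\pi$ only when needed.

\begin{definition}[Potential and height]
The potential of $v$ is the function
\[
\phi_v(t)=\sum_{i\le t}A_{v_iv}\qquad(0\le t\le n).
\]
The height of $v$ is $h_v=\phi_v(p_v-1)=\phi_v(p_v)$.
\end{definition}

\begin{lemma}[Heights are maxima]\label{lem:peak}
If $\pi\in\Omega$, then $h_v=\max\{\phi_v(t):a_v\le t<b_v\}$ for every $v$. In particular, if there are no constraints, then $h_v=\max_{0\le t\le n}\phi_v(t)$.
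\end{lemma}

\begin{proof}
The value $h_v$ is attained at $t=p_v$. For $a_v\le t<b_v$, move $v$ so that the vertices before it are exactly $\{v_1,\dots,v_t\}\setminus\{v\}$. The result is a linear extension of $P$. The score increases by $2A_{uv}$ for each vertex $u$ that $v$ passes when moving right. It decreases by $2A_{uv}$ for each vertex $u$ that $v$ passes when moving left. In both cases the total change is $2(\phi_v(t)-h_v)$, and this is at most zero by local optimality.
\end{proof}

The next lemma is the only place where the upper bounds use the absence of ties.

\begin{lemma}[First difference]\label{lem:first}
Let $\pi,\pi'\in\Omega$ be distinct, and let $i$ be the first position at which they differ. Let $u$ and $v$ be the $i$-th vertices of $\pi$ and $\pi'$, respectively. After exchanging the two orders if necessary, assume that $A_{uv}>0$. Then $h_v(\pi)>h_v(\pi')$.

Consequently, an order in $\Omega$ is determined by its height vector $(h_v)_{v\in V}$.
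\end{lemma}

\begin{proof}
The two orders have the same first $i-1$ vertices, and $v$ comes next in $\pi'$. Hence $h_v(\pi')=\phi^\pi_v(i-1)$. Since $\pi'$ is a linear extension, all $P$-predecessors of $v$ are among these $i-1$ vertices, so $a_v(\pi)\le i-1$. Moreover, $b_v(\pi)>p_v(\pi)>i$. Lemma~\ref{lem:peak} with $t=i$ now gives
\[
h_v(\pi)\ge\phi^\pi_v(i)=\phi^\pi_v(i-1)+A_{uv}>h_v(\pi').\qedhere
\]
\end{proof}

\subsection{Dyadic Blocks}\label{sec:dyadic}

Let $m$ be the integer with $n<2^m\le2n$. Given an order of $V$, the \emph{address} of a vertex $u$ is the $m$-digit binary expansion of $p_u-1$. For a binary word $w$ of length $j$, where $1\le j\le m$, the \emph{block} $B_w$ is the set of vertices whose address begins with $w$. It has at most $2^{m-j}$ elements, and each vertex lies in $B_w$ for exactly $m$ words $w$.

For $0\le t\le n$ with binary expansion $t_1\cdots t_m$, let
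\[
\mathcal D(t)=\{t_1\cdots t_{j-1}0:\ t_j=1\}.
\]
The set of the first $t$ vertices is the disjoint union of the blocks $B_w$ with $w\in\mathcal D(t)$. Note that $\mathcal D(t)$ contains at most one word of each length, and that all its words end in $0$.

\subsection{Basic Facts of Entropy and Probability}

We write $H$ for Shannon entropy and use its standard properties~\cite{CT06}: the chain rule, the fact that conditioning does not increase entropy, and the bound $H(X)\le\log N$ when $X$ takes at most $N$ values. We write $\rd(x)=\lfloor x+1/2\rfloor$.

\begin{lemma}[Entropy of a small integer]\label{lem:integer}
If $Z$ is an integer-valued random variable with $\EE|Z|\le\mu+1/2$, where $\mu\ge0$, then $H(Z)\le1+\log(2\mu+2)$.
\end{lemma}

\begin{proof}
Let $\nu=\mu+1/2$ and $q(z)=e^{-|z|/\nu}/\gamma$, where
\[
\gamma=\sum_{z\in\mathbb Z}e^{-|z|/\nu}=1+\frac{2}{e^{1/\nu}-1}\le1+2\nu .
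\]
Gibbs' inequality gives $H(Z)\le-\EE\log q(Z)=\EE|Z|/\nu+\log\gamma\le1+\log(2\mu+2)$.
\end{proof}

We also use three standard inequalities; for (ii) and (iii), see~\cite[Chapter~2]{BLM13}.
\begin{enumerate}
\item[(i)] If $X_1,\dots,X_N$ are independent with mean zero, then $\EE\max_t|X_1+\dots+X_t|\le2(\sum_i\EE X_i^2)^{1/2}$. This follows from Doob's $L^2$ inequality.
\item[(ii)] If $X$ has mean zero and takes values in an interval of length $L$, then $\EE e^{\theta X}\le e^{\theta^2L^2/8}$ for all real $\theta$. This is Hoeffding's lemma.
\item[(iii)] If $\EE e^{\theta X_i}\le e^{\theta^2\sigma^2/2}$ for all $\theta>0$ and $1\le i\le N$, then $\EE\max_iX_i\le\sigma\sqrt{2\log N}$.
\end{enumerate}

\section{The \texorpdfstring{$(45\sqrt{n\log n})^n$}{(45 sqrt(n log n))\string^n} Bound}\label{sec:first}

We first prove Theorem~\ref{thm:main} with an extra logarithmic factor. The lemmas of this section are used again later.

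\subsection{Counting by Predicting Heights}

Choose $\pi$ uniformly from $\Omega$. Let $\xi$ be a discrete random variable independent of $\pi$, which decides what is revealed. The revealed information $Y$ is a function of $(\pi,\xi)$.

\begin{lemma}[Entropy bound]\label{lem:entropy}
Suppose that for each $v$ there is a function $\hat h_v$ of $(\xi,Y)$ with $\EE|h_v-\hat h_v|\le\mu_v$. Then
\[
\log|\Omega|\le H(Y\mid\xi)+\sum_{v\in V}\bigl(1+\log(2\mu_v+2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z_v=h_v-\rd(\hat h_v)$. This is an integer, and $\EE|Z_v|\le\mu_v+1/2$. The variables $\xi$, $Y$ and $(Z_v)_v$ determine all heights, so they determine $\pi$ by Lemma~\ref{lem:first}. Since $\xi$ is independent of $\pi$,
\[
\log|\Omega|=H(\pi\mid\xi)\le H(Y\mid\xi)+\sum_vH(Z_v).
\]
Lemma~\ref{lem:integer} completes the proof.
\end{proof}

\subsection{Revealing a Random Sample}\label{sec:sample}

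Let $n\ge3$. Form a set $R$ by including each vertex independently with probability $1/\log n$, and let $Y=(p_u)_{u\in R}$. Then
\begin{equation}\label{eq:cost}
H(Y\mid R)\le\EE|R|\cdot\log n=n .
\end{equation}
We estimate the potentials by
\[
\hat\phi_v(t)=\log n\sum_{u\in R:\ p_u\le t}A_{uv},
\]
which depends only on $(R,Y)$.

\begin{lemma}[Sampling error]\label{lem:sample}
Fix an order $\pi=(v_1,\dots,v_n)$, a vertex $v$, and integers $0\le s\le s'\le n$. Then
\[
\EE_R\max_{s\le t\le s'}\Bigl|\bigl(\hat\phi_v(t)-\hat\phi_v(s)\bigr)-\bigl(\phi_v(t)-\phi_v(s)\bigr)\Bigr|
\le2\Bigl(\log n\sum_{s<i\le s'}A_{v_iv}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The expression inside the absolute value is $\sum_{s<i\le t}A_{v_iv}\bigl(\one[v_i\in R]\log n-1\bigr)$. Its terms are independent, with mean zero and variance at most $A_{v_iv}^2\log n$. Apply inequality~(i).
\end{proof}

\begin{theorem}
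Let $A$ be a weighted tournament on $n\ge3$ vertices with no constraints, and let $\|A_v\|$ be the Euclidean norm of its row $v$. Then
\[
|\Omega|\le\prod_{v\in V}\bigl(45\sqrt{\log n}\,\|A_v\|\bigr).
\]
In particular, $M(n)\le(45\sqrt{n\log n})^n$.
\end{theorem}

\begin{proof}
Let $\hat h_v=\max_t\hat\phi_v(t)$. Lemma~\ref{lem:peak} gives $|h_v-\hat h_v|\le\max_t|\phi_v(t)-\hat\phi_v(t)|$. By Lemma~\ref{lem:sample} with $s=0$ and $s'=n$, we may take $\mu_v=2\sqrt{\log n}\,\|A_v\|$ in Lemma~\ref{lem:entropy}, with $\xi=R$. Since $\mu_v\ge2$, we have $2\mu_v+2\le3\mu_v$. Together with~\eqref{eq:cost}, this gives $|\Omega|\le\prod_v3e^2\mu_v$. Finally, $6e^2<45$.
\end{proof}

\section{The \texorpdfstring{$(615\sqrt n)^n$}{(615 sqrt n)\string^n} Bound}\label{sec:second}

The factor $\sqrt{\log n}$ appeared because we revealed the entire address of each sampled vertex. We now reveal a few leading digits of many addresses, and many digits of only a few. In this section there are no constraints, and $W\ge1$ is an upper bound on the weights.

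\subsection{Revealing Digits}

Let $r=2^{-1/4}$ and $q_j=r^j/4$. Give the vertices independent priorities $U_u$, uniform on $[0,1]$ and independent of $\pi$. For $1\le j\le m$, let $\xi_{u,j}=\one[U_u\le q_j]$, and reveal the $j$-th digit of the address of $u$ if $\xi_{u,j}=1$. Let $\xi$ be the array of these indicators, and let $Y$ be the list of revealed digits.

\begin{lemma}[Cost of the reveal]\label{lem:digits}
$H(Y\mid\xi)\le n\log2.5$.
\end{lemma}

\begin{proof}
Since $r<0.8409$, the expected number of revealed digits is at most
\[
n\sum_{j\ge1}q_j=\frac{nr}{4(1-r)}<1.3214\,n .
\]
Each digit has entropy at most $\log2$, and $2^{1.3214}<2.5$.
\end{proof}

The sequence $q_j$ is decreasing. Hence, if $\xi_{u,j}=1$, then the first $j$ digits of $u$ are all revealed, and we know which block of length $j$ contains $u$. Writing $|w|$ for the length of a word, it follows that
\[
\tilde\phi_v(t)=\sum_{w\in\mathcal D(t)}\frac1{q_{|w|}}\sum_{u\in B_w}\xi_{u,|w|}\,A_{uv}
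\]
depends only on $(\xi,Y)$.

\subsection{Bounding the Error}

\begin{lemma}[Error of the digit estimate]\label{lem:error}
For every fixed order $\pi$ and vertex $v$,
\[
\EE_\xi\max_{0\le t\le n}|\tilde\phi_v(t)-\phi_v(t)|\le44.2\,W\sqrt n .
\]
\end{lemma}

\begin{proof}
For a word $w$ of length $j$, define
\[
E_w=\sum_{u\in B_w}A_{uv}\Bigl(\frac{\xi_{u,j}}{q_j}-1\Bigr).
\]
Then $\tilde\phi_v(t)-\phi_v(t)=\sum_{w\in\mathcal D(t)}E_w$. Let $E^*_j$ be the maximum of $|E_w|$ over the $2^{j-1}$ words of length $j$ that end in $0$. By Section~\ref{sec:dyadic}, the error is at most $\sum_{j=1}^mE^*_j$ for every $t$.

The sum $E_w$ has at most $2^{m-j}\le2n/2^j$ independent terms. Each has mean zero and lies in an interval of length at most $W/q_j$. By inequality~(ii), both $E_w$ and $-E_w$ satisfy the hypothesis of inequality~(iii) with
\[
\sigma^2=\frac{2n}{2^j}\cdot\frac{W^2}{4q_j^2}.
\]
Applying (iii) to these $2^j$ variables gives
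\[
\EE E^*_j\le\sigma\sqrt{2j\log2}=\frac W{q_j}\sqrt{\frac{nj\log2}{2^j}}=4W\sqrt{n\log2}\cdot\sqrt j\,r^j .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{j\ge1}\sqrt j\,r^j\le\Bigl(\sum_{j\ge1}r^j\Bigr)^{1/2}\Bigl(\sum_{j\ge1}jr^j\Bigr)^{1/2}=\frac r{(1-r)^{3/2}}<13.26 .
\]
The lemma follows because $4\sqrt{\log2}\cdot13.26<44.2$.
\end{proof}

The case $W=1$ of the next theorem is Theorem~\ref{thm:main}.

\begin{theorem}
For a weighted tournament with weights at most $W$ and no constraints, $|\Omega|\le(615\,W\sqrt n)^n$.
\end{theorem}

\begin{proof}
Let $\hat h_v=\max_t\tilde\phi_v(t)$. By Lemmas~\ref{lem:peak} and~\ref{lem:error}, we have $\EE|h_v-\hat h_v|\le44.2\,W\sqrt n$. Lemmas~\ref{lem:entropy} and~\ref{lem:digits} then give
\[
|\Omega|^{1/n}\le2.5\,e\,\bigl(88.4\,W\sqrt n+2\bigr)\le2.5\,e\cdot90.4\,W\sqrt n<615\,W\sqrt n.\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$(n!)^{1/2+o(1)}$}{(n!)\string^(1/2+o(1))} Bound under Precedence Constraints}\label{sec:poset}

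In this section, $A$ is an ordinary tournament, $P$ is any partial order, and $n\ge3$. We use the sample $R$, the revealed positions $Y$ and the estimates $\hat\phi_v$ of Section~\ref{sec:sample}.

\subsection{Windows}

The height of $v$ is now a maximum over an interval whose ends are not revealed. We replace this interval by a shorter one that is cheap to describe.

\begin{definition}[Type and window]
For $\pi\in\Omega$ and $v\in V$, let $\lambda_v=p_v-a_v$ and $\rho_v=b_v-p_v$. Let $\ell_v$ be the largest power of two that is at most $\min\{\lambda_v,\rho_v\}$. The type of $v$ is $\tau_v=(\ell_v,\one[\lambda_v\le\rho_v])$. Define
\[
o_v=\begin{cases}a_v&\text{if }\lambda_v\le\rho_v,\\0&\text{if }\lambda_v>\rho_v,\end{cases}
\qquad
c_v=\Bigl\lfloor\frac{p_v-1-o_v}{\ell_v}\Bigr\rfloor,
\qquad
s_v=o_v+c_v\ell_v .
\]
The window of $v$ is $I_v=\{s_v,\dots,s_v+\ell_v-1\}$.
\end{definition}

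\begin{lemma}[Properties of windows]\label{lem:window}
The following statements hold.
\begin{enumerate}
\item[(i)] $p_v-1\in I_v\subseteq\{a_v,\dots,b_v-1\}$, and $h_v=\max_{t\in I_v}\phi_v(t)$.
\item[(ii)] Given $\tau_v$, the number $c_v$ has at most $2$ possible values if $\lambda_v\le\rho_v$, and at most $2n/\ell_v$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $c_v$ gives $s_v\le p_v-1<s_v+\ell_v$. Since $\ell_v\le\lambda_v$, we have $s_v\ge p_v-\ell_v\ge a_v$. Since $\ell_v\le\rho_v$, we have $s_v+\ell_v-1<p_v+\ell_v\le b_v$. Part~(i) now follows from Lemma~\ref{lem:peak} and $h_v=\phi_v(p_v-1)$.

If $\lambda_v\le\rho_v$, then $0\le p_v-1-a_v<\lambda_v<2\ell_v$, so $c_v\in\{0,1\}$. Otherwise $0\le c_v<n/\ell_v$. This leaves $\lceil n/\ell_v\rceil\le2n/\ell_v$ values, because $\ell_v\le n$.
\end{proof}

We predict the height relative to the start of the window. Define the integer
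\begin{equation}\label{eq:residual}
Z_v=h_v-\phi_v(s_v)-\rd\Bigl(\max_{t\in I_v}\bigl(\hat\phi_v(t)-\hat\phi_v(s_v)\bigr)\Bigr).
\end{equation}

\begin{lemma}[Reconstruction]\label{lem:reconstruct}
For fixed $R$, an order $\pi\in\Omega$ is determined by $Y$ and $(\tau_v,c_v,Z_v)_{v\in V}$.
\end{lemma}

\begin{proof}
Suppose that distinct $\pi,\pi'\in\Omega$ give the same data. Choose $i$ and $v$ as in Lemma~\ref{lem:first}, so that $p_v(\pi')=i$ and $h_v(\pi)>h_v(\pi')$.

All $P$-predecessors of $v$ lie in the common prefix of length $i-1$. Hence $a_v$ is the same in both orders. Since $\tau_v$ and $c_v$ are also the same, so are $s_v$ and $I_v$. Lemma~\ref{lem:window}(i) applied to $\pi'$ gives $s_v\le i-1$. Thus, $\phi_v(s_v)$ depends only on the common prefix. Finally, $\hat\phi_v$ depends only on $(R,Y)$. Equation~\eqref{eq:residual} now gives $h_v(\pi)=h_v(\pi')$, a contradiction.
\end{proof}

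\subsection{Averaging the Two Directions}

Choose $\pi$ uniformly from $\Omega$, independently of $R$.

\begin{lemma}[Bound from one direction]\label{lem:oneside}
\[
\log|\Omega|\le n\log\bigl(60e^2\log^{3/2}n\bigr)+\sum_{v\in V}\EE\Bigl[\frac12\log\ell_v+\one[\lambda_v>\rho_v]\log\frac n{\ell_v}\Bigr].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reconstruct} and~\eqref{eq:cost},
\[
\log|\Omega|=H(\pi\mid R)\le n+\sum_v\bigl(H(\tau_v)+H(c_v\mid\tau_v)+H(Z_v\mid\tau_v)\bigr).
\]
There are at most $2(\log_2n+1)\le5\log n$ types, so $H(\tau_v)\le\log(5\log n)$. Lemma~\ref{lem:window}(ii) gives
\[
H(c_v\mid\tau_v)\le\log2+\EE\Bigl[\one[\lambda_v>\rho_v]\log\frac n{\ell_v}\Bigr].
\]
For fixed $\pi$, the window $I_v$ does not depend on $R$. By Lemma~\ref{lem:window}(i) and Lemma~\ref{lem:sample},
\[
\EE_R|Z_v|\le2\sqrt{\ell_v\log n}+1/2 .
\]
The type is a function of $\pi$, so the same bound holds conditionally on $\tau_v$. Lemma~\ref{lem:integer} then gives
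\[
H(Z_v\mid\tau_v)\le1+\EE\log\bigl(4\sqrt{\ell_v\log n}+2\bigr)\le1+\log\bigl(6\sqrt{\log n}\bigr)+\tfrac12\EE\log\ell_v .
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poset}]
Reverse all arcs, all relations of $P$, and all orders. This preserves scores, and it maps $\Omega$ bijectively to the locally optimal orders of the reversed instance. It exchanges $\lambda_v$ with $\rho_v$ and preserves $\ell_v$. Therefore, Lemma~\ref{lem:oneside} also holds with $\one[\rho_v>\lambda_v]$ in place of $\one[\lambda_v>\rho_v]$.

At most one of these two indicators equals $1$, and $\log(n/\ell_v)\ge0$. In the average of the two inequalities, each vertex therefore contributes at most
\[
\EE\Bigl[\frac12\log\ell_v+\frac12\log\frac n{\ell_v}\Bigr]=\frac12\log n
\]
to the sum. Since $60e^2<444$, we obtain $|\Omega|\le(444\sqrt n\log^{3/2}n)^n$.
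\end{proof}

\subsection{A Matching Construction}\label{sec:construction}

Divide $n$ vertices into layers. For $1\le j\le\lfloor n/2\rfloor$, layer $j$ is a pair $\{x_j,y_j\}$. If $n$ is odd, the remaining vertex forms layer $0$. The tournament $T_n$ has the arcs $x_j\to y_j$, together with
\[
y_j\to w\to x_j\qquad\text{for every vertex $w$ in a layer below $j$.}
\]
The constraints are that $x_j$ precedes $y_j$ for each $j$. Call an order \emph{nested} if it satisfies the constraints and, for each $j$, no vertex of a lower layer lies between $x_j$ and $y_j$. For even $n$, these are the Stirling permutations of Gessel and Stanley~\cite{GS78}.

\begin{lemma}[Nested orders]\label{lem:nested}
There are $(n-1)!!=(n-1)(n-3)\cdots$ nested orders. They are exactly the linear extensions with the fewest backward arcs in $T_n$.
\end{lemma}

\begin{proof}
Every nested order arises in exactly one way by inserting the layers in increasing order, placing $x_jy_j$ as an adjacent pair in any gap. The numbers of available gaps are $1,3,\dots,n-1$ for even $n$, and $2,4,\dots,n-1$ for odd $n$.

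In a linear extension, every arc $x_j\to y_j$ is forward. The other arcs are partitioned into the paths $y_j\to w\to x_j$. Such a path has two backward arcs if $w$ lies between $x_j$ and $y_j$, and exactly one otherwise. The minimum is therefore attained exactly by the nested orders.
\end{proof}

Since $(n-1)!=(n-1)!!\,(n-2)!!\le((n-1)!!)^2$, this proves the lower bound in Theorem~\ref{thm:poset}.

\section{The \texorpdfstring{$\min\{k,n\}^{\Theta(n)}$}{min(k,n)\string^Theta(n)} Bound for Elections}\label{sec:kemeny}

Consider an election with candidate set $V$ and an odd number $k$ of voters. Let $A_{uv}$ be the number of voters who rank $u$ before $v$, minus the number who rank $v$ before $u$. For $u\ne v$ this number is odd. Hence $A$ is a weighted tournament, and the Kemeny rankings are its median orders. There are no constraints in this section.

\subsection{Revealing a Low-Discrepancy Sample}

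We use the following rounding theorem.

\begin{theorem}[Beck and Fiala~\cite{BF81}]\label{thm:BF}
Let $\mathcal S$ be a family of subsets of $V$ such that each element lies in at most $D\ge1$ members, and let $q\in[0,1]$. There is a set $R\subseteq V$ with $\bigl||R\cap X|-q|X|\bigr|\le D$ for all $X\in\mathcal S$.
\end{theorem}

\begin{lemma}[Upper bound]\label{lem:kupper}
For odd $k$, we have $K(n,k)\le(56k^2m^5)^n$, where $m\le\log_2(2n)$ is as in Section~\ref{sec:dyadic}.
\end{lemma}

\begin{proof}
If $k^2m^5>n$, the claim follows from $n!\le n^n$. Assume that $k^2m^5\le n$, and fix $\pi\in\Omega$.

Let $\mathcal S$ consist of the sets $B\cap B'$, where $B$ is a block of $\pi$ and $B'$ is a block of some voter's ranking. Each candidate lies in at most $km^2$ of these sets. Choose $R$ by Theorem~\ref{thm:BF} with $q=1/m$. If $S$ is a prefix of $\pi$ and $S'$ is a prefix of a voter's ranking, then $S\cap S'$ is a disjoint union of at most $m^2$ members of $\mathcal S$. Hence
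\begin{equation}\label{eq:range}
\bigl|m|R\cap S\cap S'|-|S\cap S'|\bigr|\le km^5 .
\end{equation}
Taking $S=S'=V$ gives $m|R|\le2n$. Record the set $R$ and the addresses of its elements in $\pi$. As $\pi$ ranges over $\Omega$, there are at most $2^n\cdot2^{2n}=8^n$ different records.

Let $S_t$ be the prefix of $\pi$ of length $t$. For a voter $i$, let $L_{i,v}$ be the set of candidates that $i$ ranks before $v$. For every $u$, including $u=v$,
\[
A_{uv}=\sum_{i=1}^k\bigl(\one[u\in L_{i,v}]+\one[u\in L_{i,v}\cup\{v\}]-\one[u\in V]\bigr).
\]
All three sets on the right are prefixes of the ranking of voter $i$. Sum over $u\in S_t$ and apply~\eqref{eq:range} to each of the $3k$ terms. This gives
\[
\Bigl|m\sum_{u\in R\cap S_t}A_{uv}-\phi_v(t)\Bigr|\le3k^2m^5
\qquad\text{for all $v$ and $t$.}
\]
The sum on the left depends only on the record. By Lemma~\ref{lem:peak}, each record leaves at most $6k^2m^5+1\le7k^2m^5$ possible values for each height. Lemma~\ref{lem:first} gives $|\Omega|\le8^n(7k^2m^5)^n$.
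\end{proof}

\subsection{Elections with Many Kemeny Rankings}

Voters can enforce the constraints of Section~\ref{sec:construction} by making the corresponding margins large. We use McGarvey's cancelling pairs of voters~\cite{McG53}.

\begin{lemma}[Lower bound]\label{lem:klower}
Let $k\ge3$ be odd. Then $K(n,k)\ge3^{\lfloor n/3\rfloor}$. Moreover, if $2\le g\le n$ and $k\ge4g+1$, then
\[
K(n,k)\ge\bigl((g-1)!!\bigr)^{\lfloor n/g\rfloor}.
\]
\end{lemma}

\begin{proof}
Adding two opposite voters changes no margin, so we may use any odd number of voters up to $k$. Suppose that the candidates are divided into groups, and that all voters rank the groups in the same order. Concatenating Kemeny rankings of the groups then gives a Kemeny ranking of the whole election. It therefore suffices to construct one group, take disjoint copies, and make the remaining candidates singletons.

For the first bound, use a group with the three voters $abc$, $bca$ and $cab$.

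For the second, take $g$ candidates. Let $(u_1,v_1),\dots,(u_d,v_d)$ be disjoint pairs, and let $z_1,\dots,z_s$ be the other candidates. The two voters
\[
u_1v_1\cdots u_dv_d\,z_1\cdots z_s
\qquad\text{and}\qquad
z_s\cdots z_1\,u_dv_d\cdots u_1v_1
\]
add $2$ to each margin $A_{u_iv_i}$ and leave the margins of all other pairs unchanged.

Start with one arbitrary voter. The edges of the complete graph on $g$ vertices can be partitioned into at most $g$ matchings. Using one pair of voters for each matching, reverse the margins that disagree with $T_g$. This produces $T_g$ with unit weights. Next, add $g$ pairs of voters for the matching $\{(x_j,y_j)\}$, raising the weight of each arc $x_j\to y_j$ to $2g+1$. We have used at most $4g+1$ voters.

Let $d_j<g$ be the number of vertices below layer $j$. Consider the arc $x_j\to y_j$ and the $d_j$ paths $y_j\to w\to x_j$. If $y_j$ precedes $x_j$, their backward weight is at least $2g+1>d_j$. Otherwise it is at least $d_j$, as in Lemma~\ref{lem:nested}. A nested order attains $d_j$ for every $j$, so all $(g-1)!!$ nested orders are Kemeny rankings.
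\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kemeny}]
The upper bound follows from Lemma~\ref{lem:kupper} and $K(n,k)\le n^n$. For $3\le k\le11$, the lower bound follows from the first part of Lemma~\ref{lem:klower}. For $k\ge13$, let $g=\min\{n,\lfloor(k-1)/4\rfloor\}$. Then $g\ge3$ and $g\ge\min\{k,n\}/8$. The second part gives
\[
\log K(n,k)\ge\frac n{2g}\cdot\frac12\log\bigl((g-1)!\bigr)\ge c'n\log g\ge cn\log\min\{k,n\}
\]
for absolute constants $c',c>0$.
\end{proof}

\section{Conclusion}

A locally optimal order is determined by its heights, and heights can be predicted from a small part of the order. In Sections~\ref{sec:first} and~\ref{sec:second}, these two facts gave the bound $2^{O(n)}\sqrt{n!}$ for tournaments. In Section~\ref{sec:poset}, we showed that the exponent $1/2$ is exact under precedence constraints. In Section~\ref{sec:kemeny}, we found the order of magnitude of $\log K(n,k)$ for odd $k\ge\log n$.

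The true growth of $M(n)$ remains open, and so does that of $K(n,k)$ for fixed odd $k\ge3$. For many voters, Lemma~\ref{lem:klower} shows that $K(n,k)\ge\sqrt{(n-1)!}$ for all odd $k\ge4n+1$. Our sampling errors grow with the weights, so our upper bounds do not match this. We expect that the lower bound is close to the truth.

\begin{conjecture}
Every weighted tournament on $n$ vertices has at most $2^{O(n)}\sqrt{n!}$ median orders, regardless of the size of its nonzero weights.
\end{conjecture}

\section*{AI Disclosure}

An AI model found the proofs and wrote this paper. The proofs have not been checked by a proof assistant.

\end{document}
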